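\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[text={14.5cm,22cm}]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}

\title{Lifting Pollack's depth 3 relations by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of universal mixed elliptic motives gives rise to a Lie
algebra~$\E$ of derivations of the free Lie algebra on two generators.
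Aaron Pollack attached relations in a quotient of~$\E$ to cusp forms, and
Samuel Baumard and Leila Schneps proved that those of depth~$3$ lift
to~$\E$. Their proof depends on a theorem of Goncharov that comes from the
cohomology of~$\mathrm{GL}_3(\Z)$. In this article we give a self-contained
proof using finite differences of polynomials and Euler's identity. The two
known facts that we need are reproved in short appendices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In~\cite{HM}, Hain and Matsumoto let the fundamental Lie algebra of their
category of mixed elliptic motives act on the free Lie algebra~$\Lie[a,b]$.
The image~$\E$ of its geometric part carries a filtration~$\Theta$.
Pollack~\cite{Pollack} found that the periods of cusp forms
on~$\mathrm{SL}_2(\Z)$ yield relations in~$\E/\Theta^3\E$, and asked whether
these lift to~$\E$.

Two routes to a positive answer are known. Baumard and Schneps~\cite{BS}
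settled the case of depth~$3$. Using Ecalle's moulds, they turn a relation
modulo~$\Theta^3\E$ into a polynomial solution of the linearized double
shuffle equations, and then quote Goncharov's theorem~\cite{Gon2} that in
depth~$3$ every such solution is a sum of triple brackets. That theorem
contains the main difficulty: it is proved by comparing a modular complex
with Voronoi's cell decomposition and appealing to the cohomology
of~$\mathrm{GL}_3(\Z)$, see~\cite{Gon1,Gon2}.\footnote{Brown's closely
related work in depth~$3$~\cite{BrZeta} also relies on Goncharov's results.
Ihara and Ochiai~\cite{IO} study the dimension of the same space of
solutions by means of reflection groups.} Hain and Matsumoto~\cite{HM}
obtained lifts in all depths, and even motivic ones, from cup products in
Deligne cohomology and Brown's computation of double Eisenstein
integrals~\cite{BrMMV}.

Our goal is to prove the theorem of Baumard and Schneps with none of these
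inputs. We keep their idea of encoding a derivation by a rational function
and reading the hypothesis as the absence of poles. The difference is that we
remember which terms could have produced the pole. These terms form a
polynomial with enough symmetry for the lift to be found by solving
difference equations. The double shuffle equations never appear, and no
dimension is computed.

\subsection{The derivations $\eps_{2i}$ and the statement of the theorem}

We work over~$\Q$; any field of characteristic zero would do. The
\emph{depth} of a monomial in $a,b$ is its degree in~$b$, and a derivation has
depth~$r$ if it raises this degree by~$r$. The Lie algebra~$\E$ is generated
by the depth~$1$ derivations~$\eps_{2i}$, $i\ge0$, characterized by
\[
\eps_{2i}(a)=\ad(a)^{2i}(b),\qquad \eps_{2i}([a,b])=0 .
\]
The filtration~$\Theta$ of~$\E$ is induced by the descending central series
$\Theta^k\Lie[a,b]$ of the subalgebra generated by the elements
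$\ad(a)^i\ad(b)^j([a,b])$. All we use about $D\in\Theta^3\E$ is that
$D(a)\in\Theta^3\Lie[a,b]$.

\begin{theo}[{\cite[Thm.~1.3]{BS}}]\label{main}
If a linear combination~$D$ of brackets $[\eps_{2i},[\eps_0,\eps_{2j}]]$ with
$i,j\ge2$ belongs to~$\Theta^3\E$, then it is a linear combination of
brackets $[\eps_{2p},[\eps_{2q},\eps_{2r}]]$ with $p,q,r\ge2$.
\end{theo}

For example, the cusp form of weight~$12$ gives Pollack's relation, which we
quote in the normalization of~\cite{DDD}:
\begin{multline*}
80[\eps_{12},[\eps_0,\eps_4]]+16[\eps_4,[\eps_0,\eps_{12}]]
-250[\eps_{10},[\eps_0,\eps_6]]-125[\eps_6,[\eps_0,\eps_{10}]]\\
+280[\eps_8,[\eps_0,\eps_8]]
=-462[\eps_4,[\eps_4,\eps_8]]-1725[\eps_6,[\eps_6,\eps_4]].
\end{multline*}

After the passage to commutative variables (section~\ref{sec2}), the proof
has three steps, carried out in section~\ref{sec3}. First, every triple
bracket is the image of an ``admissible'' function under a linear
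map~$\tau$. Secondly, $\tau$ sends the admissible polynomials that vanish on
a certain plane into the span of the desired brackets. Thirdly, every
possible restriction to that plane is attained by an explicit admissible
polynomial whose image lies in the same span. The theorem follows by
subtraction in section~\ref{sec4}.

\section{A reformulation in commutative variables}\label{sec2}

\subsection{Derivations as rational functions}

Let $\M_r=\Q(a_0,\dots,a_r)$. We make $\M=\bigoplus_{r\ge0}\M_r$ into an
associative algebra by setting
\[
AB=A(a_0,\dots,a_r)\,B(a_r,\dots,a_{r+s})\qquad(A\in\M_r,\ B\in\M_s).
\]
The morphism $\Q\langle a,b\rangle\to\M$ given by $a\mapsto a_0\in\M_0$ and
$b\mapsto 1/(a_0-a_1)\in\M_1$ sends $a^{i_0}b\cdots ba^{i_r}$ to
$a_0^{i_0}\cdots a_r^{i_r}/\prod_j(a_{j-1}-a_j)$. It is thus injective, and we
regard it as an inclusion. Note that $[a,A]=(a_0-a_r)A$ for $A\in\M_r$. In
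particular $[a,b]$ is the constant $1\in\M_1$.

\begin{defi}
For a derivation~$D$ of $\Lie[a,b]$ of depth $r\ge1$ that kills $[a,b]$, set
\[
\Psi(D)=D(a)/(a_0-a_r)\in\M_r .
\]
\end{defi}

Writing $U_{2k}(u)=u^{2k}$, we have $\Psi(\eps_{2i})=U_{2i-2}(a_0-a_1)$. From
now on $f,g,h$ denote linear combinations of the~$U_{2k}$ with $k\ge-1$,
and~$D_f$ is the combination of the~$\eps_{2i}$ such that
$\Psi(D_f)=f(a_0-a_1)$. The following proposition is known;\footnote{Up to
conventions, \eqref{bracket} is Ecalle's ari-bracket~\cite{Ecalle}, or the
linearized Ihara bracket, and the proposition is a case
of~\cite[Thm.~3.5]{BS}; see also~\cite{BrZeta}. Letting derivations act on
rational functions with the letter~$a$ adjoined is a device
from~\cite{Schneps}.} a proof is given in Appendix~\ref{appA}.

\begin{prop}\label{dict}
The map~$\Psi$ is injective in each depth. If $\Psi(D)=B\in\M_r$, then
$\Psi([D_f,D])$ is equal to
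\begin{equation}\label{bracket}
\{f,B\}:=\sum_{i\in\Z/(r+2)}f(a_i-a_{i+1})\bigl(B^{(i+1)}-B^{(i)}\bigr),
\end{equation}
where $B^{(i)}$ is~$B$ evaluated at $a_0,\dots,a_{r+1}$ with~$a_i$ left out.
\end{prop}

In depth~$2$ we use the differences $(u,v,w)=(a_0-a_1,a_1-a_2,a_2-a_0)$, which
range over the plane $\Pi\colon u+v+w=0$. Formula~\eqref{bracket} becomes
\begin{equation}\label{two}
\{g,h\}=g(u)\bigl(h(w)-h(v)\bigr)+g(v)\bigl(h(u)-h(w)\bigr)
+g(w)\bigl(h(v)-h(u)\bigr).
\end{equation}
This function is alternating in $u,v,w$, and it is \emph{even}, i.e.\
unchanged when all the variables change sign. In depth~$3$ we use
\[
(t,x,y,z)=(a_0-a_1,\ a_1-a_2,\ a_2-a_3,\ a_3-a_0),\qquad t+x+y+z=0 .
\]
A \emph{rotation} is the substitution $t\to x\to y\to z\to t$, and $\cyc$
denotes the sum over its four powers. Any term under this sign may be rotated
without changing the sum. For~$B$ alternating on~$\Pi$,
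formula~\eqref{bracket} becomes
\begin{equation}\label{three}
\{f,B\}=\cyc f(t)\bigl(B(x+t,y,z)-B(x,y,z+t)\bigr).
\end{equation}

\subsection{The hypothesis and the conclusion}

Let~$\I$ be the span of the $\{f,\{g,h\}\}$ in which $f,g,h$ are even
\emph{polynomials}.

\begin{prop}\label{reform}
Let $D\in\E$ be of depth~$3$.

\textup{i)} If $D\in\Theta^3\E$, then $\Psi(D)$ has no pole along $t=0$.

\textup{ii)} If $\Psi(D)\in\I$, then~$D$ is a linear combination of the
$[\eps_{2p},[\eps_{2q},\eps_{2r}]]$ with $p,q,r\ge2$.
\end{prop}

\begin{proof}
i) The generator $\ad(a)^i\ad(b)^j([a,b])$ has depth $j+1$, so $D(a)$ is a
combination of products of three generators with $j=0$. These generators are
the polynomials $(a_0-a_1)^i$. Hence $-z\,\Psi(D)=D(a)$ is a polynomial.

ii) By~\eqref{bracket} and~\eqref{two}, $\{f,\{g,h\}\}$ vanishes if one of
$f,g,h$ is constant. So~$\I$ is spanned by the images of the stated brackets
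under the injective map~$\Psi$.
\end{proof}

We also need the following classical fact about depth~$2$ (see
\cite{Gon2,BrDepth}), which is reproved in Appendix~\ref{appB}.

\begin{lem}\label{depthtwo}
Every even alternating polynomial on~$\Pi$ is a linear combination of brackets
$\{g,h\}$ of even polynomials.
\end{lem}

\section{Admissible functions}\label{sec3}

\subsection{Definition}

To a rational function $N(x,y,z)$ we attach, with $t=-x-y-z$, the functions
\begin{align*}
K_N(x,y,z)&=N(x,y,z)+N(x+t,y,z+t),\\
\tau(N)&=\cyc\Bigl(N(x,y,z)-\tfrac12K_N(-x,x+y,z)\Bigr).
\end{align*}
Put $X=x+t/2$ and $Z=z+t/2$. In the coordinates $(t,X,Z)$, the substitution
$(x,y,z)\mapsto(x+t,y,z+t)$ only changes the sign of~$t$, so~$K_N$ is twice
the part of~$N$ that is even in~$t$. The substitution
$(x,y,z)\mapsto(-x,x+y,z)$ acts by
\begin{equation}\label{subst}
(t,\ x,\ x+t,\ z,\ z+t)\longmapsto(x+t,\ -x,\ t,\ z,\ -y).
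\end{equation}

\begin{defi}
We call~$N$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $N(z,y,x)=N(-x,-y,-z)=N(x,y,z)$;
\item[(A2)] $N(x,y,z)+N(y,z,x)+N(z,x,y)=0$;
\item[(A3)] $K_N$, as a function of $(t,X,Z)$, is odd in~$X$.
\end{itemize}
\end{defi}

These are the symmetries of the terms containing~$g(t)$ in a triple bracket
$\{f,\{g,h\}\}$, as we now show. Write $\Delta h(x)=h(x+t)-h(x)$.

\begin{prop}\label{triple}
The function
\[
N=N_{f,g,h}=g(t)\Bigl(\bigl(f(y)-f(z)\bigr)\Delta h(x)
+\bigl(f(y)-f(x)\bigr)\Delta h(z)\Bigr)
\]
is admissible, and $\tau(N)=\{f,\{g,h\}\}$. Moreover
\begin{equation}\label{K}
K_N=g(t)\bigl(\Delta f(z)\,\Delta h(x)+\Delta f(x)\,\Delta h(z)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Condition (A1) is clear. In (A2), each of $\Delta h(x),\Delta h(y),\Delta h(z)$
occurs twice with opposite coefficients. The difference
$\Delta h(x)=h(X+t/2)-h(X-t/2)$ is odd in~$t$, which gives~\eqref{K}, and odd
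in~$X$, which then gives (A3).

Rotating the second term of~\eqref{three}, we find
$\{f,B\}=\cyc(f(t)-f(x))B(x+t,y,z)$. By~\eqref{two}, the bracket
$\{f,\{g,h\}\}$ is therefore the cyclic sum of the three terms
\begin{align*}
T_1&=g(x+t)\bigl(f(t)-f(x)\bigr)\bigl(h(z)-h(y)\bigr),\\
T_2&=g(y)\bigl(f(t)-f(x)\bigr)\bigl(h(x+t)-h(z)\bigr),\\
T_3&=g(z)\bigl(f(t)-f(x)\bigr)\bigl(h(y)-h(x+t)\bigr).
\end{align*}
Rotate~$T_2$ twice and~$T_3$ once. As~$h$ is even, they become the two terms
of~$N$. By \eqref{subst} and~\eqref{K},
\[
K_N(-x,x+y,z)=g(x+t)\bigl(f(y)-f(z)\bigr)\bigl(h(t)-h(x)\bigr)-T_1,
\]
and the first term on the right is~$-T_1$ rotated twice. Hence
$\cyc T_1=-\frac12\cyc K_N(-x,x+y,z)$.
\end{proof}

\subsection{Admissible polynomials divisible by $t$}

\begin{prop}\label{divisible}
If~$N$ is an admissible polynomial divisible by~$t$, then $\tau(N)\in\I$.
\end{prop}

\begin{proof}
We first reduce to the case $K_N=0$. The polynomial~$K_N$ is even in~$t$ and
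vanishes at $t=0$, so it is divisible by~$t^2$. It is also symmetric in $X,Z$
and odd in each of them. The polynomials
\[
\Delta U_{2m}(x)/t=2mX^{2m-1}+(\text{lower powers of }X),\qquad m\ge1,
\]
form a basis of $X\,\Q[t^2,X^2]$ over~$\Q[t^2]$. So~$K_N$ is a linear
combination of expressions~\eqref{K} with $f,g,h$ even polynomials. The
corresponding $N_{f,g,h}$ are admissible, divisible by~$t$, and sent into~$\I$
by~$\tau$. After subtracting them we may assume that
\begin{equation}\label{odd}
N(x+t,y,z+t)=-N(x,y,z).
\end{equation}

We now look for a polynomial $B_t(u,v,w)$ on~$\Pi$, with coefficients
in~$\Q[t]$, such that $B_t(0,0,0)=0$ and
\begin{equation}\label{system}
\begin{aligned}
N(x,y,z)&=B_t(x+t,y,z)-B_t(x,y,z+t),\\
N(y,z,x)&=B_t(x,y+t,z)-B_t(x+t,y,z),\\
N(z,x,y)&=B_t(x,y,z+t)-B_t(x,y+t,z).
\end{aligned}
\end{equation}
By (A2), the first equation follows from the other two. Take $t,x,z$ as
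independent variables, and let $\Delta_x,\Delta_z$ be the forward differences
of step~$t$ in~$x$ and~$z$. In terms of $\beta=B_t(x,-x-z,z)$, the other two
equations read
\begin{equation}\label{beta}
\Delta_x\beta=-N(y,z,x),\qquad \Delta_z\beta=N(z,x,y).
\end{equation}
They are compatible, because (A2) and~\eqref{odd} give
\begin{align*}
\Delta_zN(y,z,x)+\Delta_xN(z,x,y)
&=N(y-t,z+t,x)+N(z,x+t,y-t)+N(x,y,z)\\
&=-N(y,z+t,x+t)-N(z+t,x+t,y)+N(x,y,z)\\
&=N(x+t,y,z+t)+N(x,y,z)=0 .
\end{align*}
The operator~$\Delta_x$ maps $\Q[t,x,z]$ onto the multiples of~$t$, with kernel
$\Q[t,z]$. So the first equation of~\eqref{beta} has a solution~$\beta_1$. By
compatibility, $N(z,x,y)-\Delta_z\beta_1$ lies in $t\,\Q[t,z]$, so it equals
$\Delta_z\beta_2$ for some $\beta_2\in\Q[t,z]$. Then $\beta_1+\beta_2$
solves~\eqref{beta}. Since a solution is determined up to an element
of~$\Q[t]$, the required~$B_t$ exists and is unique.

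Each of the polynomials
\[
B_t(v,w,u),\qquad -B_t(w,v,u),\qquad B_{-t}(-u,-v,-w),\qquad B_{-t}(u,v,w)
\]
also solves~\eqref{system}. For the first, this is the cyclic symmetry of the
system, and for the next two it is (A1). For the last, evaluate the three
equations at $(x+t,y,z+t)$, $(x+t,y+t,z)$ and $(x,y+t,z+t)$ respectively,
which changes~$t$ into~$-t$, and use~\eqref{odd}. By uniqueness all four are
equal to~$B_t$. Thus $B_t=\sum_{k\ge0}t^{2k}C_k$, where the~$C_k$ are even
alternating polynomials on~$\Pi$. Comparing the first equation
of~\eqref{system} with~\eqref{three}, we obtain
\[
\tau(N)=\cyc N=\sum_{k\ge0}\{U_{2k},C_k\},
\]
and this lies in~$\I$ by Lemma~\ref{depthtwo}.
\end{proof}

\subsection{Odd period polynomials}

It remains to account for the values on the plane $t=0$. This is where the
period relations appear, as they do in~\cite{Pollack}; we need nothing about
modular forms.

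\begin{defi}
An \emph{odd period polynomial} is a polynomial $P(u,v)$ that is symmetric,
odd in each variable, and satisfies
\begin{equation}\label{period}
P(u,v)+P(v,w)+P(w,u)=0\qquad\text{whenever } u+v+w=0 .
\end{equation}
\end{defi}

\begin{prop}\label{extend}
For every odd period polynomial~$P$, the polynomial
\[
N_P=\tfrac16\bigl(3P(x,z)+P(x+t,z)+P(x,z+t)-P(x,y)-P(y,z)\bigr)
\]
is admissible, restricts to $P(x,z)$ on $t=0$, and satisfies
$\tau(N_P)\in\I$.
\end{prop}

\begin{proof}
Condition (A1) is clear. By~\eqref{period} we have
\begin{equation}\label{star}
P(x+t,z)+P(y,x+t)=-P(y,z).
\end{equation}
In a sum over the cyclic permutations of $x,y,z$, the term $P(x,z+t)$
of~$N_P$ may be replaced by $P(y,x+t)$, so~\eqref{star} gives (A2). Using
\eqref{star} and its image under $x\leftrightarrow z$, we also find
\[
K_{N_P}=\tfrac12\bigl(P(x,z)+P(x+t,z)+P(x,z+t)+P(x+t,z+t)\bigr).
\]
This gives (A3) and the restriction to $t=0$.

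Set $S_1=\cyc P(t,x)$ and $S_2=\cyc P(t,y)$. A rotation turns $P(x,z+t)$ into
$P(y,x+t)$, so $\cyc N_P=\frac12(S_2-S_1)$ by~\eqref{star}. By~\eqref{subst},
\[
K_{N_P}(-x,x+y,z)=\tfrac12\bigl(-P(x,z)+P(t,z)+P(x,y)-P(t,y)\bigr),
\]
whose cyclic sum is $S_1-S_2$. Therefore $\tau(N_P)=S_2-S_1$.

We finish by writing $S_2-S_1$ as an explicit sum of brackets. We may suppose
that~$P$ is homogeneous of degree $n>0$. Its derivative~$P'$ with respect to
the first variable is even in that variable and odd in the other, so
\[
P'(u,v)=\sum_\nu f_\nu(u)\,v\,h_\nu(v)
\]
with even polynomials $f_\nu,h_\nu$. If $k(u)=u\,h(u)$, then~\eqref{two} gives
\[
\{h,U_2\}=(v-w)k(u)+(w-u)k(v)+(u-v)k(w).
\]
Substituting this in~\eqref{three}, and putting $R(u,v)=P'(u,u+v)-P'(u,v)$, we
get
\begin{equation}\label{euler}
\begin{aligned}
\sum_\nu\{f_\nu,\{h_\nu,U_2\}\}
={}&\cyc t\bigl(P'(t,x)-2P'(t,y)+P'(t,z)\bigr)\\
&+\cyc\bigl((y-z)R(t,x)-(x-y)R(t,z)\bigr).
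\end{aligned}
\end{equation}
Relation~\eqref{period} can be written $P(u,v)=P(u,u+v)+P(v,u+v)$, and
applying $\partial_u-\partial_v$ to it shows that~$R$ is symmetric. So a
rotation turns $(x-y)R(t,z)$ into $(y-z)R(t,x)$, and the second sum
in~\eqref{euler} vanishes. The first sum equals
\[
\cyc\bigl(tP'(t,x)+xP'(x,t)\bigr)-\cyc\bigl(tP'(t,y)+yP'(y,t)\bigr)
=n(S_1-S_2),
\]
by Euler's identity $uP'(u,v)+vP'(v,u)=nP(u,v)$. Hence
\[
\tau(N_P)=-\frac1n\sum_\nu\{f_\nu,\{h_\nu,U_2\}\}\in\I .\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D=\sum c_{ij}[\eps_{2i},[\eps_0,\eps_{2j}]]\in\Theta^3\E$. By
Propositions \ref{dict} and~\ref{triple}, we have $\Psi(D)=\tau(N)$ for the
admissible function
\[
N=\sum c_{ij}\,N_{U_{2i-2},\,U_{-2},\,U_{2j-2}} .
\]
The denominator of~$N$ is a power of~$t$, and those of its three other
rotations are powers of $x$, $y$ and~$z$. Furthermore~$K_N$ is a polynomial,
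since each difference in~\eqref{K} is divisible by~$t$. So~$N$ is the only
term of~$\tau(N)$ that could have a pole along $t=0$. By
Proposition~\ref{reform}~i) there is no such pole, so~$N$ is a polynomial.

Let $P(x,z)$ be the restriction of~$N$ to $t=0$, which is also the restriction
of~$\frac12K_N$. It is symmetric by (A1), satisfies~\eqref{period} by (A2),
and is odd in each variable by (A3). By Proposition~\ref{extend}, $N-N_P$ is
an admissible polynomial divisible by~$t$. Propositions \ref{divisible}
and~\ref{extend} now give
\[
\Psi(D)=\tau(N-N_P)+\tau(N_P)\in\I,
\]
and Proposition~\ref{reform}~ii) completes the proof.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{dict}}\label{appA}

For $A\in\M_r$ with $r\ge1$ and $M\in\M_s$, define
\[
\delta_A(M)=\sum_{i=0}^{s}A(a_i,\dots,a_{i+r})\,
\Bigl[M(a_0,\dots,a_{i-1},\xi,a_{i+r+1},\dots,a_{r+s})
\Bigr]_{\xi=a_{i+r}}^{\xi=a_i}\in\M_{r+s},
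\]
where the square bracket is the value at $\xi=a_i$ minus the value at
$\xi=a_{i+r}$. The product rule for differences, applied to the variable
shared by two factors, shows that~$\delta_A$ is a derivation of~$\M$. It
satisfies $\delta_A(a)=[a,A]$, and it kills the constant~$[a,b]$.

If $A=\Psi(D)$, then $D$ and~$\delta_A$ agree on~$a$ and on~$[a,b]$, so
$[a,D(b)-\delta_A(b)]=0$. As $\ad(a)$ is injective on~$\M_{r+1}$, they agree
on~$b$ too. Thus $D=\delta_A$ on $\Lie[a,b]$, and in particular~$\Psi$ is
injective.

Now let $A=f(a_0-a_1)$ and $B=\Psi(D)\in\M_r$. By the Jacobi identity,
\[
[D_f,D](a)=\delta_A([a,B])-\delta_B([a,A])
=\bigl[a,\ \delta_A(B)-\delta_B(A)+[A,B]\bigr].
\]
Writing $f_{i,j}=f(a_i-a_j)=f_{j,i}$, we have
\begin{align*}
\delta_A(B)&=\textstyle\sum_{i=0}^{r}f_{i,i+1}\bigl(B^{(i+1)}-B^{(i)}\bigr),\\
\delta_B(A)&=B^{(r+1)}(f_{0,r+1}-f_{r,r+1})+B^{(0)}(f_{0,1}-f_{0,r+1}),\\
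[A,B]&=f_{0,1}B^{(0)}-f_{r,r+1}B^{(r+1)} .
\end{align*}
So $\delta_A(B)$ gives the terms $0\le i\le r$ of~\eqref{bracket}, and
$[A,B]-\delta_B(A)=f_{r+1,0}(B^{(0)}-B^{(r+1)})$ is the remaining one.\qed

\section{Proof of Lemma~\ref{depthtwo}}\label{appB}

For an even polynomial $Q(u,v)$, let $\Alt Q$ be its signed sum over the six
permutations of $u,v,w$, as a polynomial on~$\Pi$. Write $Q\equiv0$ if
$\Alt Q$ is a linear combination of brackets $\{g,h\}$ of even polynomials.
Since an alternating polynomial~$Q$ equals $\frac16\Alt Q$, it suffices to
show that $Q\equiv0$ for every even~$Q$. We have
\[
Q(u,v)\equiv-Q(v,u),\qquad Q(u,v)\equiv-Q(-u-v,v),\qquad
Q(u,v)\equiv-Q(-u,v).
\]
The first two congruences come from transpositions of $u,v,w$. The third holds
because $Q(u,v)+Q(-u,v)$ is even in each variable and
$\Alt\bigl(h(u)g(v)\bigr)=\{g,h\}$. Combining the last two, we get
$Q(u,v)-Q(u-v,v)\equiv0$. Every even multiple of~$v$ is a difference of this
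form, so it is $\equiv0$. By the first congruence, so is every even multiple
of~$u$. Finally $\Alt 1=0$.\qed

\end{document}
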